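\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{main}{Theorem \ref{thm:main}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\rot{\operatorname{rot}}

\begin{document}

\title[Euler classes of tight contact structures]{Euler classes of tight contact structures:\\ an elementary proof of a theorem of Sivek and Yazdi}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yazdi's counterexamples to Thurston's Euler class one conjecture are cohomology classes of dual norm one that are not Euler classes of taut foliations. Sivek and Yazdi realised them by weakly symplectically fillable contact structures, using the Honda--Kazez--Mati\'c classification of extremal tight contact structures on hyperbolic surface bundles. In this note we reprove their theorem starting from an explicit contact form on the product of a surface and a circle. The proof needs no classification results, convex surfaces or genus bounds.
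\end{abstract}

\maketitle

\section{Introduction}

The Thurston norm of a closed, oriented 3-manifold measures the complexity of the embedded surfaces in a homology class. Thurston \cite{Thu} showed that the Euler class of a taut foliation lies in the unit ball of the dual norm. His \emph{Euler class one conjecture} predicted that on a hyperbolic 3-manifold, every even integral class on the boundary of this ball is such an Euler class. It was disproved by Yazdi \cite{Yaz} and Gabai--Yazdi \cite{GY}.

Euler classes of tight contact structures lie in the same ball \cite{Eli92}, and taut foliations can be perturbed to contact structures that are tight, and even weakly symplectically fillable \cite{ET,Eli04}. So the conjecture has weaker, contact geometric versions. Liu \cite{Liu} has shown that the version for weakly fillable structures also fails in general; see \cite{Yaz26} for a survey. Yazdi's classes, however, are realised.

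Each of Yazdi's manifolds $M$ comes from a mapping torus $M_f$, with fibre $S$ of genus $g$, by Dehn surgery on a non-separating curve $\gamma$ in a fibre. Its second homology is generated by $S$ and a surface $F$ of genus two, both described in Section~\ref{sec:manifolds}. No taut foliation has Euler class equal to $2-2g$ on $S$ and to $0$ on $F$. We give a new proof of the following.

\begin{thm}[Sivek--Yazdi {\cite[Theorem~1.1]{SY}}]\label{thm:main}
The manifold $-M$ carries a weakly symplectically fillable contact structure $\xi_0$ with
\[ \langle e(\xi_0),[S]\rangle=2-2g \quad\text{and}\quad \langle e(\xi_0),[F]\rangle=0. \]
\end{thm}

Sivek and Yazdi obtain a fillable contact structure on $-M_f$ from the classification theorems of Honda, Kazez and Mati\'c \cite{HKM}. They make $\gamma$ Legendrian by convex surface theory, and perform Legendrian surgery on its three double stabilisations. They then find the Euler classes by combining the Chern classes of three Stein cobordisms with the tightness of fillable structures and Eliashberg's genus bound.

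We keep their idea of surgery on $\gamma$ after one stabilisation of each sign, and replace the rest by two direct observations. First, any finite list of non-separating curves can be made Legendrian, in successive fibres, for an explicit contact form on $S\times S^1$ that is weakly filled by $S\times D^2$ (Lemma~\ref{lem:product}). Surgery on suitable curves then gives $-M_f$, with $\gamma$ already Legendrian. Second, outside the surgery torus the fibres cut $F$ into oriented curves, and their tangent vectors lead to a trivialisation of $\xi_0|_F$. Beyond the definitions and standard local models, we quote just one theorem of contact geometry, which is also used in \cite{SY}: Legendrian surgery preserves weak fillability.

\begin{remark}
Several ingredients have precedents. Lemma~\ref{lem:product} is a higher genus analogue of Giroux's weakly fillable contact structures on $T^3$ \cite{Gir}. It gives an explicit perturbation of the kind studied in \cite{ET}, though we use no result from there. Ding and Geiges \cite{DG} passed between torus bundles by contact surgery on curves in fibres. Factoring a monodromy into right-handed Dehn twists is a standard way to fill a mapping torus; see \cite{AO} and \cite[\S3]{Eli04}. Lemma~\ref{lem:surgery} is a three-dimensional form of Gompf's rotation number formula \cite[Proposition~2.3]{Gom}, and we prove it directly.
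\end{remark}

\section{Contact geometric background}

\subsection{Definitions and fillings}

Our general reference is \cite{Gei}. A \emph{contact structure} on a closed, oriented 3-manifold $Y$ is a plane field $\xi=\ker\kappa$ with $\kappa\wedge d\kappa>0$, oriented by $d\kappa$. It is \emph{weakly (symplectically) fillable} if $Y$ is the oriented boundary of a compact symplectic manifold $(W,\omega)$ with $\omega|_\xi>0$.

\begin{ex}\label{ex:product}
Let $S$ be a closed surface with area form $\sigma$, and orient $S\times S^1$ by $dt\wedge\sigma$. If a contact form satisfies $\kappa(\partial_t)=1$, then $\kappa\wedge\sigma=dt\wedge\sigma$, so $\sigma$ is positive on $\ker\kappa$. Hence $S\times D^2$, with a product symplectic form, is a weak filling of $\ker\kappa$.
\end{ex}

A knot $\lambda$ tangent to $\xi$ is \emph{Legendrian}, and a vector field transverse to $\xi$ gives its \emph{contact framing}. If $\lambda$ is oriented and $v$ is a nowhere zero section of $\xi$ over a tubular neighbourhood $U$, we write $\rot(\lambda,v)$ for the winding number of the tangent vector of $\lambda$ relative to $v$. The two \emph{stabilisations} $S_\pm(\lambda)$ are obtained by adding a small zigzag to $\lambda$. They are smoothly isotopic to $\lambda$ in the interior $U^\circ$, their contact framings are one lower, and $\rot(S_\pm(\lambda),v)=\rot(\lambda,v)\pm1$; see \cite[\S2]{Etn}. Sections and bundle maps need only be continuous in this note.

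\subsection{Legendrian surgery and sections}

\emph{Legendrian surgery} \cite{Eli90,Wei} replaces an arbitrarily small tubular neighbourhood $\nu$ of $\lambda$ by another contact solid torus $\nu'$. Topologically it is $-1$-surgery relative to the contact framing. We use Weinstein's model \cite{Wei}, \cite[\S6.2]{Gei}, which lives in $\C^2$ with its standard symplectic form $\omega_0$ and the Liouville vector field
\[ Z(z)=-\operatorname{Re}z+2i\operatorname{Im}z. \]
In this model $\nu$ and $\nu'$ are hypersurfaces transverse to $Z$ that coincide near their boundaries, both have contact form $\iota_Z\omega_0$, and $\lambda\subset\nu$ is the unit circle of $\R^2\subset\C^2$.

\begin{thm}[{\cite[Theorem~2.5]{EH}}]\label{thm:fillable}
The result of Legendrian surgery on a weakly fillable contact 3-manifold is weakly fillable.
\end{thm}

\begin{lem}\label{lem:surgery}
Let $U$ be a closed tubular neighbourhood of a Legendrian knot $\lambda$ in a weakly fillable $(Y,\xi)$, and let $v$ be a nowhere zero section of $\xi|_U$ with $\rot(\lambda,v)=0$. For $n\in\{1,3\}$, let $Y'=(Y\setminus U^\circ)\cup N$ be the result of $-n$-surgery relative to the contact framing. Then $\xi|_{Y\setminus U^\circ}$ extends to a weakly fillable contact structure $\xi'$ on $Y'$ such that $v|_{\partial U}$ extends to a nowhere zero section of $\xi'|_N$.
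\end{lem}

\begin{proof}
Replacing $\lambda$ by $S_+(S_-(\lambda))$ reduces the case $n=3$ to the case $n=1$. For $n=1$ we perform Legendrian surgery with $\nu\subset U^\circ$. By Theorem~\ref{thm:fillable}, it only remains to extend $v|_{\partial\nu}$ over $\nu'$.

Write $Z=(Z_1,Z_2)$ in the model. Along $\nu$ and $\nu'$, the kernel of $\iota_Z\omega_0$ in $\C^2$ is the direct sum of $\R Z$ and the contact plane. The vector $(-\bar Z_2,\bar Z_1)$ is nonzero and Hermitian orthogonal to $Z$, so it lies in this kernel but not in $\R Z$. Projecting it along $Z$ gives nowhere zero sections $w$ of $\xi|_\nu$ and $w'$ of $\xi'|_{\nu'}$ that agree on the boundary. Along $\lambda$ we have $w=(z_2,-z_1)$, which is tangent to $\lambda$. Since $\rot(\lambda,v)=0$ and $\nu$ deformation retracts to $\lambda$, the sections $v|_\nu$ and $w$ are homotopic through nowhere zero sections. As $w|_{\partial\nu}$ extends over $\nu'$ without zeros, so does $v|_{\partial\nu}$.
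\end{proof}

\section{Yazdi's manifolds}\label{sec:manifolds}

We describe the construction of \cite[\S4]{Yaz} in coordinates. Let $\gamma$ be a non-separating simple closed curve in a closed, oriented surface $S$ of genus $g$. Take an annular neighbourhood $A=(\R/3\Z)\times[-1,1]$ with oriented coordinates $(x,y)$, in which $\gamma=\{y=0\}$. For $i\in\Z/3\Z$ put $p_i=(i,-1)$ and $q_i=(i,1)$, and consider three families of oriented arcs:
\begin{itemize}
\item the segments $\ell_i\subset A$ from $q_i$ to $p_i$, along which $x$ is constant;
\item disjoint arcs $m_i\subset A$ from $q_{i+1}$ to $p_i$, along which $x$ drops by $1$ and $dy<0$;
\item disjoint, properly embedded arcs $\delta_i\subset S\setminus A^\circ$ from $p_i$ to $q_{i-1}$.
\end{itemize}
We choose them to fit together smoothly into the oriented simple closed curves
\[ \alpha=\bigcup_i(\ell_i\cup\delta_i) \quad\text{and}\quad \beta=\bigcup_i(m_i\cup\delta_i). \]
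Let $f$ be an orientation-preserving diffeomorphism of $S$ taking $\alpha$ to $\beta$ as oriented curves, and give $M_f=S\times[0,1]/(p,1)\sim(f(p),0)$ the product orientation. It contains the solid torus $U=A\times[\frac14,\frac34]$, with core $\lambda=\gamma\times\{\frac12\}$, and the orientable surface
\begin{equation}\label{eq:T}
T=\big(\beta\times[0,\tfrac14]\big)\cup\big((\delta_1\cup\delta_2\cup\delta_3)\times[\tfrac14,\tfrac34]\big)\cup\big(\alpha\times[\tfrac34,1]\big).
\end{equation}
The curve $C=\partial T=T\cap U$ consists of the arcs $m_i\times\{\frac14\}$ and $\ell_i\times\{\frac34\}$, joined by the six segments over the points $p_i$ and $q_i$. Glue in a solid torus $N$ whose meridian disc $D$ has boundary $C$, and set
\[ M=(M_f\setminus U^\circ)\cup N, \qquad F=T\cup D. \]
The surface $S\subset M$ is the fibre $S\times\{0\}$. Yazdi chooses $g$, the arcs $\delta_i$ and the map $f$ so that, among other things, $M$ is hyperbolic with $b_1(M)=2$. Our proof applies to all choices.

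To find the surgery slope, follow $C$ from $p_i$ to $q_{i+1}$ at height $t=\frac14$, then up, back to $p_{i+1}$ at height $\frac34$, and down. This path advances $x$ by $1$ and goes once anticlockwise around the $(y,t)$-rectangle, and $C$ is made of three such paths. So $M$ is $+3$-surgery on $\lambda$ relative to the framing given by the fibre, in agreement with the orientation convention of \cite{SY}. Reversing the orientation negates slopes, so $-M$ is $-3$-surgery on $\lambda\subset-M_f$.

\section{Construction of the contact structures}

We build contact structures on $S\times S^1$, on $-M_f$, and on $-M$, in that order.

\begin{lem}\label{lem:product}
Let $c_0,\dots,c_k$ be non-separating simple closed curves in $S$. There are distinct, cyclically ordered points $t_0,\dots,t_k\in S^1$ and a contact form $\kappa$ on $S\times S^1$ such that $\kappa(\partial_t)=1$ and every $c_j\times\{t_j\}$ is Legendrian.
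\end{lem}

\begin{proof}
Take $S^1=\R/2\pi(k+1)\Z$. We write $d_S$ for the exterior derivative on $S$ and a dot for the derivative in $t$. Fix an area form $\sigma$ and closed 1-forms $a,b$ on $S$ with $\int_S a\wedge b=\int_S\sigma$, so that $\sigma=a\wedge b+d_S\zeta$ for some 1-form $\zeta$. The closed forms
\[ u_t=(\cos t)\,a-(\sin t)\,b \]
satisfy $u_t\wedge\dot u_t=-a\wedge b$. Since $u_{t+\pi}=-u_t$, there is some $t_j\in[2\pi j,2\pi j+\pi]$ with $\int_{c_j}u_{t_j}=0$. Then $u_{t_j}|_{c_j}$ is exact. The curves $c_j\times\{t_j\}$ are disjoint, so we can choose a smooth family of functions $h_t$ on $S$, for $t\in S^1$, such that the closed forms
\[ \theta_t=u_t+d_Sh_t \]
satisfy $\theta_{t_j}|_{c_j}=0$ for all $j$. Setting $\eta_t=\zeta+h_t\dot\theta_t-\dot h_tu_t$, we have
\begin{equation}\label{eq:eta}
d_S\eta_t=\sigma+u_t\wedge\dot u_t+d_Sh_t\wedge\dot\theta_t+u_t\wedge d_S\dot h_t=\sigma+\theta_t\wedge\dot\theta_t.
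\end{equation}

As $c_j$ is non-separating, some closed 1-form on $S$ has nonzero integral over it. Every 1-form on $c_j$ is a constant multiple of this one plus an exact form, and so extends to a closed form on $S$. Extend $\eta_{t_j}|_{c_j}$ in this way, multiply by a bump function of $t$ centred at $t_j$, and subtract the result from $\eta_t$. Doing this for each $j$ preserves \eqref{eq:eta} and arranges that $\eta_{t_j}|_{c_j}=0$.

Now put
\[ \kappa=dt+\mu_t, \qquad\text{where}\quad \mu_t=\epsilon\,\theta_t+\epsilon^2\eta_t. \]
This form restricts to zero on each $c_j\times\{t_j\}$. By \eqref{eq:eta} and $d_S\theta_t=0$,
\[ \kappa\wedge d\kappa=dt\wedge(d_S\mu_t-\mu_t\wedge\dot\mu_t)=\epsilon^2\,dt\wedge\sigma+O(\epsilon^3), \]
which is positive everywhere for small $\epsilon>0$.
\end{proof}

\begin{lem}\label{lem:bundle}
Let $Y$ be an oriented 3-manifold that fibres over the circle with oriented fibre $S$, let $E$ be the plane field tangent to the fibres, and let $\lambda$ be a non-separating simple closed curve in a fibre. Then $Y$ has a weakly fillable contact structure $\xi$ such that
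\begin{enumerate}
\item $\lambda$ is Legendrian, and its contact framing is its fibre framing;
\item there is an isomorphism $\Phi\colon E\to\xi$ of oriented plane bundles that is the identity on $T\lambda$.
\end{enumerate}
\end{lem}

\begin{proof}
The monodromy of $Y$ is isotopic to a product of right-handed Dehn twists about non-separating curves. Indeed, these twists generate the mapping class group and are all conjugate, and the chain relation $(\tau_1\cdots\tau_{2g})^{4g+2}=1$ writes the inverse of one of them as a product of such twists \cite[Chapter~4]{FM}. Let $c_0=\lambda$, and let $c_1,\dots,c_k$ be the twist curves in the order in which the twists are applied. Lemma~\ref{lem:product} gives points $t_j$ and a contact form $\kappa$ on $S\times S^1$, and $\ker\kappa$ is weakly fillable by Example~\ref{ex:product}.

The field $\partial_t$ is positively transverse to both $TS$ and $\ker\kappa$. Hence the contact and fibre framings of each $c_j\times\{t_j\}$ agree, and projection along $\partial_t$ is an oriented isomorphism $\Phi\colon TS\to\ker\kappa$ that fixes the tangent vectors of these curves.

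For $j\geq1$ choose an annulus $A_j$ around $c_j$ and a short interval $I_j$ around $t_j$, and put $U_j=A_j\times I_j$. We obtain the bundle $Y$, with $\lambda=c_0\times\{t_0\}$, by cutting $S\times S^1$ along each $A_j\times\{t_j\}$ and regluing by the Dehn twist. This turns $U_j$ into a solid torus $N_j$, and it is $-1$-surgery relative to the fibre framing \cite{Lic}. Let $v_j$ be the vector field on $U_j$ that generates the rotations of $A_j$. The standard Dehn twist commutes with these rotations, so $v_j|_{\partial U_j}$ extends to a nowhere zero section of $E|_{N_j}$.

The section $\Phi(v_j)$ is tangent to $c_j\times\{t_j\}$, so we can apply Lemma~\ref{lem:surgery} with $n=1$ in $U_1,\dots,U_k$ in turn. This gives a weakly fillable $\xi$ on $Y$ that satisfies (1), and for which $\Phi(v_j)|_{\partial U_j}$ extends to a nowhere zero section of $\xi|_{N_j}$. Complete our sections of $E|_{N_j}$ and $\xi|_{N_j}$ to oriented frames. In these frames, $\Phi|_{\partial N_j}$ takes values in the convex set of matrices $\left(\begin{smallmatrix}1&r\\0&s\end{smallmatrix}\right)$ with $s>0$. It therefore extends over $N_j$, which proves (2).
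\end{proof}

\begin{main}
The manifold $-M$ carries a weakly symplectically fillable contact structure $\xi_0$ with
\[ \langle e(\xi_0),[S]\rangle=2-2g \quad\text{and}\quad \langle e(\xi_0),[F]\rangle=0. \]
\end{main}

\begin{proof}
Apply Lemma~\ref{lem:bundle} to $Y=-M_f$ and $\lambda=\gamma\times\{\frac12\}$, keeping the given orientation of the fibres, to get $\xi$ and $\Phi\colon E\to\xi$.

By \eqref{eq:T}, each fibre meets $T$ in a copy of $\beta$, of $\delta_1\cup\delta_2\cup\delta_3$, or of $\alpha$. The orientations of these curves match at heights $\frac14$ and $\frac34$, and also under $f$. Their unit tangent vectors, in any metric on $M_f$, thus form a nowhere zero section $v$ of $E|_T$. Both $\alpha$ and $\beta$ always cross $A$ in the direction of decreasing $y$, so $dy(v)<0$ along $C=T\cap U$. This condition is convex, and so we can extend $v$ over $U$ with $dy(v)<0$ throughout. Then $v$ is nowhere tangent to $\lambda$. Neither is $\Phi(v)$, since $\Phi$ fixes $T\lambda$, and hence $\rot(\lambda,\Phi(v))=0$.

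Lemma~\ref{lem:surgery} with $n=3$ now gives a weakly fillable contact structure $\xi_0$ on $-M$. It equals $\xi$ outside $N$, and $\Phi(v)|_{\partial U}$ extends over $N$ without zeros. So $\xi_0$ has a nowhere zero section over $T\cup N\supset F$, and
\[ \langle e(\xi_0),[F]\rangle=0. \]
Finally, $S\times\{0\}$ is disjoint from $U$, so $\Phi$ identifies its oriented tangent bundle with the restriction of $\xi_0$. Therefore
\[ \langle e(\xi_0),[S]\rangle=\chi(S)=2-2g. \qedhere \]
\end{proof}

\end{document}
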